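\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\kappabar}{\bar{\kappa}}

\title{Further simple $\eta$-torsion families in the stable stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $v_2^{32}$-periodic families with trivial image in $\tmf$ in twenty-nine congruence classes modulo $192$ of the $2$-primary stable stems. These classes are disjoint from the nineteen obtained by Carrick and Davies, and in thirteen of them the families consist of simple $\eta$-torsion elements. One ingredient is a lift to the telescopic sphere of the $K(2)$-local classes $\eta\zeta$ and, modulo any power of $2$, $\nu\zeta$.
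\end{abstract}

\maketitle

\section{Introduction}

Chromatic homotopy theory sorts the stable stems into periodic families. At height one these go back to Adams \cite{Ada66}. At height two and the prime $2$, where we work throughout, the main sources are the $v_2^{32}$-self-maps of the generalized Moore spectra $M(2,v_1^4)$ and $M(8,v_1^8)$, due to Behrens--Hill--Hopkins--Mahowald \cite{BHHM08} and Behrens--Mahowald--Quigley \cite{BMQ23}. Given a homotopy class of one of these complexes, we may iterate the self-map and project to the top cell. We call the resulting sequence in the stable stems a \emph{$v_2^{32}$-periodic family}. The difficulty lies in finding the initial class and in showing that every member of the family is nonzero.

The part of this picture seen by the Hurewicz homomorphism $\h\colon\pi_*S\to\pi_*\tmf$ was determined in \cite{BMQ23}. Less is known about the kernel of $\h$. Examples appear in \cite{BHHM20,BBQ24}, and Bobkova and Quigley \cite{BQ24} found families in the kernel which are \emph{simple $\eta$-torsion}, that is, annihilated by $\eta$, in degrees $23$, $73$, $95$, $120$ and $145$ modulo $192$. Carrick and Davies \cite{CD25} then obtained families in the kernel, with no condition on $\eta$, in the nineteen classes
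\begin{equation}\label{eq:CD}
23,\ 26,\ 47,\ 48,\ 71\text{--}74,\ 95,\ 119,\ 120,\ 122,\ 143\text{--}145,\ 167\text{--}170 .
\end{equation}
Our main theorem adds thirteen classes to the five of \cite{BQ24}. None of them occurs in \eqref{eq:CD}.

\begin{thmx}\label{MT}
There is a $v_2^{32}$-periodic family of nonzero simple $\eta$-torsion elements of $\pi_{m+192k}S$ with trivial $\tmf$-Hurewicz image
\begin{enumerate}
\item for $m\in\{18,42,174,178,182,184,186\}$ and all $k\ge0$;
\item for $m\in\{8,22,56,104,118,152\}$ and all sufficiently large $k$.
\end{enumerate}
\end{thmx}

Without the condition on $\eta$, the same methods reach sixteen more classes.

\begin{thmx}\label{MTb}
There is a $v_2^{32}$-periodic family of nonzero elements of $\pi_{m+192k}S$ with trivial $\tmf$-Hurewicz image
\begin{enumerate}
\item for $m\in\{16,17,33,34,38,39,40,41,176,177,183,185\}$ and all $k\ge 0$;
\item for $m\in\{14,32,110,128\}$ and all sufficiently large $k$.
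\end{enumerate}
\end{thmx}

Together with \eqref{eq:CD}, this gives such families in $48$ of the $192$ congruence classes. All of our elements vanish in the $E(1)$-local sphere and are nonzero in the $E(2)$-local sphere.

\begin{remark}
One would like Theorem~\ref{MT} to hold for every $m$ and all large $k$. We neither prove nor disprove this. We also obtain no bound on the first value of $k$ in part (2) of either theorem. Some restriction on $k$ is necessary there, since the $56$-stem has no $v_1$-torsion.
\end{remark}

Our elements are not in the image of $J$. In even degrees not of the form $2^j-2$ they therefore give exotic spheres \cite{KM63,Bro69}. The following classes are absent from the lists in \cite{BMQ23,CD25}.

\begin{corollary}
Exotic spheres exist in all dimensions congruent to $16$, $38$, $174$, $176$, $182$ or $184$ modulo $192$, and in all sufficiently large dimensions congruent to $56$ or $152$.
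\end{corollary}

\subsection{Comparison with earlier work}

The families of \cite{BBQ24,BQ24} come from long exact sequences in $\tmf$-homology, and most of those of \cite{CD25} are detected by the fixed points of an Atkin--Lehner involution. We work instead in the fiber of $S\to L_1S$. Its homotopy injects into the positive stable stems, and passing to it lowers Adams--Novikov filtration by two. Most of our classes then lie too low to be hit by a differential.

For part (1) of each theorem we detect classes on the center of the Morava stabilizer group. A footnote in \cite[\S1]{BMQ23} points out that the self-map of $M(8,v_1^8)$ yields some elements in the kernel of $\h$, such as $\beta_{32k/8}$. Our nine classes from $174$ to $186$ work out that observation, and the existence of the family in class $174$ is already contained in it. The other twenty classes need different initial elements.

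For part (2) we use the class $\zeta\in\pi_{-1}L_{K(2)}S$. We do not lift $\zeta$ itself to the $T(2)$-local sphere. We lift $\eta\zeta$, and $\nu\zeta$ modulo $2^i$, by combining the Kahn--Priddy map with the telescopic Galois extensions of Carmeli--Schlank--Yanovski \cite{CSY24}. Multiplication by these lifts carries families detected by $\tmf$ to families in the kernel of $\h$.

\section{Methods}

Let $E$ be the Morava $E$-theory of the supersingular curve over $\F_4$. Thus $E_*=W(\F_4)[[u_1]][u^{\pm1}]$, and we set $\m=(2,u_1)$. Let $\G=\bS\rtimes\mathrm{Gal}$ be the stabilizer group, and put $T=E^{hG_{48}}\simeq L_{K(2)}\tmf$. Let $F$ be the fiber of $S\to L_1S$, so that
\[
E_nF=N_{n+2},\qquad N:=E_*/(2^\infty,u_1^\infty).
\]
The map $\pi_nS\to\pi_nL_1S$ is onto for $n\ge2$. Hence, in the degrees we use, $\pi_nF$ is the $v_1$-torsion subgroup of $\pi_nS$, and $\pi_nL_2F$ injects into $\pi_nL_2S$.

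Let $M=M(2^i,v_1^j)$ be $M(2,v_1^4)$ or $M(8,v_1^8)$. Since $F\wedge M\simeq M$, projection to the top cell lifts to
\[
p\colon\Sigma^{-2j-2}M\to F .
\]
In $E$-homology this is, up to a unit, the injection $E_*/(2^i,v_1^j)\to N$ sending $1$ to $1/2^iv_1^j$. We say that $x\in\pi_nF$ \emph{lifts to $M$} if $x=p(y)$ for some $y\in\pi_*M$. Equivalently, $x$ is the top-cell projection of a class $\tilde x\in\pi_{n+1}(F/2^i)$ with $v_1^j\tilde x=0$.

\subsection{Known results}\label{ss:known}

We use the following facts.

\begin{itemize}
\item[(K1)] Both complexes $M$ have a $v_2^{32}$-self-map $v\colon\Sigma^{192}M\to M$ \cite{BHHM08,BMQ23}. The map $v_1^4$ defining $M(2,v_1^4)$ has Adams filtration $4$.

\item[(K2)] Let $B_*\subset\pi_*\tmf$ be the $c_4$-power torsion, so that $\h(\pi_*F)\subseteq B_*$. If $n\not\equiv3\bmod 24$, every element of $B_n$ is $\h(py)$ for some $y\in\pi_*M(8,v_1^8)$. For this complex, $\h(pv^ky)=\Delta^{8k}\h(py)$ \cite[\S1]{BMQ23}.

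\item[(K3)] The following can be read from \cite{Bau08,BR21}. The map $\pi_*\tmf\to\pi_*T$ is injective. The group $B_n$ vanishes if $n$ is congruent modulo $192$ to $16$, $38$, or one of $171,\dots,191$. The group $B_{32}=\Z/2$ is generated by the image of a class $q\in\pi_{32}F$ of Adams filtration $6$. We have $\pi_{38}\tmf=0$, $\pi_{39}\tmf=\Z/2$ and $\pi_{54}\tmf=B_{54}=\Z/4$. The group $\pi_{42}\tmf$ has exponent $2$ and contains $\eta^2\kappabar^2\neq0$.

\item[(K4)] By \cite[Table 1]{IWX20}, the groups $\pi_nF$ include the following, where $2^3\cdot4$ means $(\Z/2)^3\oplus\Z/4$:
\[
\begin{array}{c|ccccccc}
n&25,29,49,55,56&16,24,30,58&50,59&32&38,54&42&48\\ \hline
\pi_nF&0&2&2^2&2^3&2\cdot4&2\cdot8&2^3\cdot4
\end{array}
\]
The nonzero element of $\pi_{24}F$ has Adams filtration $5$, and the summand $\Z/2$ of $\pi_{38}F$ can be generated by a multiple of $\eta$ \cite{IWX20,IWX23}.

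\item[(K5)] The primitives of $BP_*/(2^\infty,v_1^\infty)$ in degrees $18$, $32$ and $34$ are $\F_2$-vector spaces with bases $\{\beta_{4/3}\}$, $\{\beta_{8/8},\beta_{6/2}\}$ and $\{\beta_{8/7},\beta_{6/1}\}$. Here $\beta_{s/j}$ has leading term $v_2^s/2v_1^j$. On the Adams $2$-line, $\beta_{4/3}$, $\beta_{8/8}$ and $\beta_{8/7}$ reduce to $h_1h_4$, $h_4^2$ and $h_1h_5$, and the other two reduce to zero \cite{Shi81}, \cite[\S5.4]{Rav86}.
\end{itemize}

We write $\mu\in\pi_9S$ for the composite $S^9\to\Sigma^7S/2\to S$ of a lift of $\eta$ and an extension of $8\sigma$.

\subsection{Detection on the center}

Let $\Gamma=\{\pm1\}\times5^{\Z}\subset\G$, regarded as a discrete group. An element $c\in\Gamma$ acts on $E_t$ and $N_t$ by the scalar $c^{t/2}$. (The opposite sign convention in the exponent makes no difference below.) Consider the spectral sequence
\begin{equation}\label{eq:ss}
H^s(\Gamma;N_t)\Longrightarrow\pi_{t-s-2}(E\wedge F)^{h\Gamma}.
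\end{equation}
Since $N$ is even, no differential hits the lines $s\le2$. We call $x\in\pi_*F$ \emph{centrally detected} if it is represented in \eqref{eq:ss} by a nonzero class with $s\le2$. Such an $x$ is nonzero in $\pi_*L_2F$.

Write $H^*(\Gamma;\F_2)=\F_2[a]\otimes\Lambda(b)$, with $a$ dual to $-1$ and $b$ dual to $5$. The group $\Gamma$ acts trivially on the $2$-torsion subgroup $N_t[2]$.

\begin{lemma}\label{lem:coh}
Let $t\neq0$ be even, and let $0\ne\xi\in N_t[2]$.
\begin{enumerate}
\item If $t\equiv0\bmod4$, then $\xi a$ and $\xi ab$ are nonzero in $H^*(\Gamma;N_t)$, and $H^1(\Gamma;N_t)$ injects into $H^1(\{\pm1\};N_t)$.
\item If $t\equiv2\bmod4$, then $\xi$, $\xi b$ and $\xi a^2$ are nonzero in $H^*(\Gamma;N_t)$, and $H^0(\Gamma;N_t)$ is killed by $2$.
\item In both cases $H^1(\Gamma;N_t)$ is killed by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A^s=H^s(\{\pm1\};N_t)$ and $e=5^{t/2}-1$, a nonzero even number. There are natural exact sequences
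\[
0\to A^{s-1}/e\to H^s(\Gamma;N_t)\to A^s[e]\to0 .
\]
The group $N_t$ is divisible. If $t\equiv0\bmod 4$, then $-1$ acts trivially, so $A^0/e=0$ and $A^1=N_t[2]\,a$. If $t\equiv2\bmod 4$, then $-1$ acts by a sign, so $A^0=N_t[2]$, $A^1=0$ and $A^2=N_t[2]\,a^2$. All the claims follow.
\end{proof}

Central detection need only be checked on the first member of a family.

\begin{thm}\label{thm:families}
Let $y\in\pi_*M$. If $p(y)$ has positive degree and is centrally detected, then $p(v^ky)$ is centrally detected for every $k\ge0$.
\end{thm}

\begin{proof}
Suppose that $p(y)$ is detected in $H^s(\Gamma;N_t)$. Then $y$ also has filtration $s$ in the homotopy fixed point spectral sequence for $E\wedge M$. Indeed, its filtration is at most $s$ and has the same parity. It cannot be $0$ when $s=2$, because $E_*p$ is injective. The class representing $y$ thus gives a class $c\in H^s(\Gamma;N_t[8])$ with nonzero image in $H^s(\Gamma;N_t)$.

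The map $v$ acts on the cyclic module $E_*M$ as multiplication by a unit $X\in E_{192}$. Hence $p(v^ky)$ is represented by the image of $X^kc$ in $H^s(\Gamma;N_{t+192k})$, and we must show that this image is nonzero. Multiplication by $X$ is an automorphism of $N$ commuting with $-1$. Since $5^{96}\equiv1\bmod16$, its restriction to $N[16]$ commutes with $\Gamma$.

The case $s=0$ is clear. If $s=1$ and $t\equiv0\bmod4$, we restrict to $\{\pm1\}$ and use Lemma~\ref{lem:coh}(1). In the remaining cases, Lemma~\ref{lem:coh} shows that $H^{s-1}(\Gamma;N_{t'})$ is killed by $2$ for each $t'=t+192k$. Let $\delta_r$ be the connecting homomorphism of
\[
0\to N_{t'}[r]\to N_{t'}\xrightarrow{r}N_{t'}\to0 .
\]
The composite of $\delta_8$ with the map induced by $N[8]\subset N[16]$ is $2\delta_{16}$, which vanishes on $H^{s-1}$. So a class in $H^s(\Gamma;N_{t'}[8])$ vanishes in $H^s(\Gamma;N_{t'})$ if and only if it vanishes in $H^s(\Gamma;N_{t'}[16])$. The latter condition is invariant under multiplication by $X$.
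\end{proof}

We say that $x\in\pi_nF$ has \emph{pole order} $j$ if its Hurewicz image $\xi\in N_{n+2}$ satisfies $2\xi=0$, $v_1^j\xi=0$ and $v_1^{j-1}\xi\ne0$.

\begin{lemma}\label{lem:products}
Let $x\in\pi_nF$, where $n$ is a positive multiple of $4$. If $x$ has pole order at least $3$, then $x$, $\eta x$ and $\eta^2x$ are centrally detected. If $x$ has pole order at least $7$, then so are $\sigma x$, $\eta\sigma x$, $\mu x$ and $\eta\mu x$.
\end{lemma}

\begin{proof}
Up to odd multiples, $\eta$, $\sigma$ and $\mu$ are represented by the coboundaries of $v_1/2$, $(v_1^4+8v_1v_2)/16$ and $v_1^5/2$. Evaluating these on $-1$ and $5$ shows that their images in $H^1(\Gamma;E_*/2)$ are $v_1a$, $v_1^4b$ and $v_1^5a$. The seven elements are therefore represented by
\[
\xi,\quad v_1\xi a,\quad v_1^2\xi a^2,\quad v_1^4\xi b,\quad v_1^5\xi ab,\quad v_1^5\xi a,\quad v_1^6\xi a^2 .
\]
As $\xi$ has degree $2$ modulo $4$, Lemma~\ref{lem:coh} applies to each of them.
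\end{proof}

\subsection{Lifts to generalized Moore spectra}

Let $\eta_4\in\pi_{16}F$, $\theta_4\in\pi_{30}F$ and $\eta_5\in\pi_{32}F$ be detected by $h_1h_4$, $h_4^2$ and $h_1h_5$. Adding $q$ if necessary, we arrange that $\h(\eta_5)=0$. By (K5) and the geometric boundary theorem \cite[Thm.~2.3.4]{Rav86}, these elements have pole orders $3$, $8$ and $7$.

\begin{lemma}\label{lem:eta4}
The element $\eta_4$ lifts to a class $y\in\pi_{26}M(2,v_1^4)$, and $\eta^3y=0$.
\end{lemma}

\begin{proof}
Choose $\tilde\eta_4\in\pi_{17}(F/2)$. Its image in $\pi_{17}(S/2)$ has Adams filtration at least $2$, since the Adams $0$- and $1$-lines of $S/2$ vanish in that stem. The projection of $v_1^4\tilde\eta_4$ to $\pi_{24}F$ thus has Adams filtration at least $6$, so it is zero by (K4). Since $\pi_{25}F=0$, we get $v_1^4\tilde\eta_4=0$. This gives $y$.

As $4\tilde\eta_4=0$, the class $4y$ comes from $\pi_{26}(F/2)$. This group is a quotient of $\pi_{26}F$, which is killed by $\nu$ because $\pi_{29}F=0$. Hence $\eta^3y=4\nu y=0$.
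\end{proof}

\begin{lemma}\label{lem:eta5}
The elements $\eta\eta_5$, $\sigma\eta_5$ and $\mu\eta_5$ lift to $M(8,v_1^8)$.
\end{lemma}

\begin{proof}
Choose $\tilde\eta_5\in\pi_{33}(F/8)$ and put $o=v_1^8\tilde\eta_5\in\pi_{49}(F/8)$. We must show that $\eta$, $\sigma$ and $\mu$ kill $o$. For $\sigma$ this holds because $\pi_{56}(F/8)=0$.

Let $c\in\pi_{48}F$ be the projection of $o$. Since $4c=0$ and $\pi_{49}F=0$, the class $o$ is the image of some $o'\in\pi_{49}(F/4)$ under the map $S/4\to S/8$ of degree $2$ on the bottom cell and degree $1$ on the top cell. We have $\eta c\in\pi_{49}F=0$. We also have $\mu c=0$, because $\mu c$ factors through a map $\Sigma^{55}S/2\to F$ and $\pi_{55}F=\pi_{56}F=0$. So $\eta o'$ and $\mu o'$ come from $\pi_{50}F$ and $\pi_{58}F$ on the bottom cell. Both groups have exponent $2$, so $\eta o=\mu o=0$.
\end{proof}

\begin{lemma}\label{lem:3842}
The following hold for $M=M(8,v_1^8)$.
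\begin{enumerate}
\item Some centrally detected element of $\pi_{38}F$ lifts to $M$.
\item The element $\eta\mu\eta_5$ has a lift to $M$ which is divisible by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\tilde\theta_4\in\pi_{31}(F/2)$. The projection of $v_1^4\tilde\theta_4$ is an element of $\pi_{38}F$ killed by $2$. Its image in $N$ is nonzero because $\theta_4$ has pole order $8$. Let $x$ generate the summand $\Z/4$ of $\pi_{38}F$. Multiples of $\eta$ map to zero in $N$, so (K4) implies that $2x$ has nonzero image in $N$. Thus $2x$ is centrally detected.

Choose $\tilde x\in\pi_{39}(F/8)$, and regard $o=v_1^8\tilde x$ as an element of
\[
\pi_{55}(F/8)\cong\pi_{54}F=\Z/2\oplus\Z/4 .
\]
By (K2) this group surjects onto $\pi_{54}\tmf=\Z/4$, so its elements of order $4$ map to generators. But $\pi_{39}(\tmf/8)=\Z/2$, so $2\h(o)=0$. Therefore $2o=0$, and $2x$ lifts.

(2) Let $x\in\pi_{42}F$ have order $8$. By (K3) and (K4), the $2$-torsion subgroup of $\pi_{42}F$ has basis $4x$, $\eta^2\kappabar^2$, and $4x$ is its only nonzero element in the kernel of $\h$. The element $\eta\mu\eta_5$ is in that kernel and is nonzero by Lemma~\ref{lem:products}. So it equals $4x$.

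The group $\pi_{59}(F/8)$ has exponent $2$. Indeed, since $\pi_{58}F=\Z/2$, it is generated by the images of $\pi_{59}F=(\Z/2)^2$ and $\pi_{59}(F/2)$. Twice an element of $\pi_{59}(F/2)$ lies on the bottom cell, where $S/2\to S/8$ has degree $4$, so it maps to zero. It follows that $2x$ lifts to some $y$, and then $2y$ lifts $4x$.
\end{proof}

The next lemma gives the families which begin with the self-map itself.

\begin{lemma}\label{lem:beta}
Let $\iota\colon S/8\to M(8,v_1^8)$ be the inclusion. For each
\[
j\in\{0,2,3,4,8,9,10,11,12\}
\]
there is a class $\alpha\in\pi_j(S/8)$ such that $p(v\iota\alpha)\in\pi_{174+j}F$ is centrally detected. For $j\in\{0,4,8,10,12\}$ we can arrange that $\eta\alpha=0$.
\end{lemma}

\begin{proof}
For $j=0,4,8,12$, let $\alpha'$ be, respectively, the bottom cell or a class projecting to $\nu$, $2\sigma$, or a generator of $\pi_{11}S$. The complex $e$-invariants of the last three elements have orders $4$, $8$ and $4$ \cite{Ada66}. So $\alpha=2\alpha'$ has a nonzero primitive as its image in $BP_*/8$. The primitives of $BP_*/2$ are $\F_2[v_1]$, so some multiple of this image is $4v_1^{j/2}$, which is nonzero in $E_*/(8,v_1^8)$. Hence $p(v\iota\alpha)$ has nonzero image in $N$. Also $\eta\alpha=0$, since $2\eta=0$.

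Let $\tilde\eta\in\pi_2(S/8)$ project to $\eta$. Its Hurewicz image is $4v_1$, so $x=p(v\iota\tilde\eta)$ has pole order $7$. Lemma~\ref{lem:products} handles $\alpha=\tilde\eta$, $\eta\tilde\eta$, $\sigma\tilde\eta$ and $\mu\tilde\eta$, which are the cases $j=2,3,9,11$.

For $j=10$, note that $\eta^2\sigma\tilde\eta$ projects to $\eta^3\sigma=0$ and is killed by $2$. It is therefore $r\eta^2\mu$ on the bottom cell for some $r\in\{0,1\}$, because $\eta^2\mu$ is the element of order $2$ in $\pi_{11}S=\Z/8$. Put $\alpha=\eta\sigma\tilde\eta+r\eta\mu$, with the second term on the bottom cell. Then $\eta\alpha=0$.

The second term contributes $r\eta\mu\cdot X/8v_1^8$ to $H^2(\Gamma;N)$, with $X$ as in Theorem~\ref{thm:families}. This is zero, since $X/16v_1^8\in N_{176}$ is $\Gamma$-invariant and $2\eta=0$. Thus $p(v\iota\alpha)$ has the same representative as $\eta\sigma x$, which is nonzero by Lemma~\ref{lem:products}.
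\end{proof}

\subsection{Telescopic lifts of $\eta\zeta$ and $\nu\zeta$}

Let $\G^1$ be the kernel of the reduced determinant $\G\to\Z_2^\times/\{\pm1\}\cong\Z_2$, and let $\bS^1=\bS\cap\G^1$. Choose $\gamma\in\bS$ with determinant $5$. By \cite[\S8]{DH04} there is a fiber sequence
\begin{equation}\label{eq:DH}
L_{K(2)}S\to E^{h\G^1}\xrightarrow{\gamma-1}E^{h\G^1},
\end{equation}
and $\zeta\in\pi_{-1}L_{K(2)}S$ is the boundary of the unit. Since $G_{48}\subset\G^1$, the class $\zeta$ maps to zero in $\pi_{-1}T$.

We use the following result \cite[Thm.~A]{CSY24}: for a finite abelian group $G$, every $G$-Galois extension of $L_{K(2)}S$ is the $K(2)$-localization of a $G$-Galois extension of $L_{T(2)}S$.

\begin{lemma}\label{lem:galois}
Let $W$ be a finite spectrum and let $G=\Z/2^r$. Suppose that $\alpha\in\pi_{d+1}W$ extends, along the standard circle $S^1\to BG$, to a stable map $f\colon\Sigma^dBG\to W$. Then $\zeta\alpha\in\pi_dL_{K(2)}W$ lifts to a class $w\in\pi_dL_{T(2)}W$. If $\eta f=0$, we may take $\eta w=0$.
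\end{lemma}

\begin{proof}
Let $U\subset\G$ be the preimage of $2^r\Z_2$. Let $R$ be a $T(2)$-local lift of the $G$-Galois extension $E^{hU}$. The unit $S\to R$ is equivariant for the trivial action on $S$, so it induces a map
\[
\varphi\colon D(BG_+)\to R^{hG}\simeq L_{T(2)}S ,
\]
where $D$ denotes the Spanier--Whitehead dual. Let $\Z$ act through $\gamma$. The maps $S\to R\to E^{hU}\to E^{h\G^1}$ are $\Z$-equivariant. Hence the composite of $\varphi$ with $K(2)$-localization is
\[
D(BG_+)\to D(B\Z_+)=S\vee S^{-1}\to(E^{h\G^1})^{h\Z}\simeq L_{K(2)}S .
\]
The first map is restriction to the circle. By \eqref{eq:DH}, the second is $(1,\pm\zeta)$. Now smash with $W$ and take $w=\pm\varphi(f)$.
\end{proof}

\begin{thm}\label{thm:zeta}
The class $\eta\zeta$ lifts to $\pi_0L_{T(2)}S$. For every $i\ge1$, the image of $\nu\zeta$ in $\pi_2L_{K(2)}(S/2^i)$ lifts to a class in $\pi_2L_{T(2)}(S/2^i)$ which is killed by $\eta$.
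\end{thm}

\begin{proof}
Let $\lambda\colon\Sigma^\infty\mathbb{R}P^\infty\to S$ be the Kahn--Priddy map \cite{KP72}. In its cofiber, $\mathrm{Sq}^{n+1}$ is nonzero on the bottom class for every $n\ge1$. In particular $\lambda$ extends $\eta$, and the first claim follows from Lemma~\ref{lem:galois}.

For the second claim, let $P=S^1\cup_{2^i}e^2$ be the $2$-skeleton of $B\Z/2^i$. For $G=\Z/2^r$ with $r>i$, let $g\colon P\to BG$ be induced by the inclusion $\Z/2^i\subset G$.

We first show that $\eta g=0$ stably when $r$ is large. The composite $P\to B\Z/2^\infty\to\mathbb{C}P^\infty$ factors through $\mathbb{C}P^1$, so it is stably killed by $\eta$. The map $B\Z/2^\infty\to\mathbb{C}P^\infty$ is a mod $2$ homology isomorphism. It therefore induces an isomorphism on stable maps out of the torsion complex $\Sigma P$. As $\Sigma P$ is finite, $\eta g$ already vanishes for some finite $r$, which we now fix.

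Define $f$ to be the stable composite
\[
P\wedge BG\xrightarrow{g\wedge1}BG\wedge BG\to BG\xrightarrow{\mathrm{tr}}\mathbb{R}P^\infty\xrightarrow{\lambda}S .
\]
The second map is the Hopf construction on the multiplication of $BG$, and the third is the reduced transfer to the subgroup of order $2$. Then $\eta f=0$. By duality we may view $f$ as a map $\Sigma^2BG\to S/2^i$.

Consider the restriction of $f$ to $P\wedge S^1=S^2\cup_{2^i}e^3$. On the bottom cell it is divisible by $2^{r-i}$ in $\pi_2S=\Z/2$, so it is null there. The restriction thus factors through some $\alpha\in\pi_3S$ on the top cell.

We have $H^*(BG;\F_2)=\Lambda(z_1)\otimes\F_2[z_2]$, with $|z_n|=n$ and both generators primitive. So $z_2z_1$ pulls back to $z_2\otimes z_1\neq0$ in $H^3(P\wedge S^1;\F_2)$. The transfer is an isomorphism on $H_3(-;\F_2)$, since it takes the fundamental class of $S^3/G$ to that of $\mathbb{R}P^3$. By naturality, $\mathrm{Sq}^4$ is nonzero on the bottom class of the cofiber of $P\wedge S^1\to S$. Hence $\alpha$ has Hopf invariant one, so it is an odd multiple of $\nu$.

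Dually, $f\colon\Sigma^2BG\to S/2^i$ extends the class $\alpha$ on the bottom cell. Rescale $f$ by a unit and apply Lemma~\ref{lem:galois}.
\end{proof}

\begin{corollary}\label{cor:zeta}
Let $y\in\pi_*M(8,v_1^8)$, put $x_k=p(v^ky)$, and let $\alpha\in\{\eta,\nu\}$. There is a $v_2^{32}$-periodic family $x'_k\in\pi_*F$, defined for all large $k$, whose image in $\pi_*L_2F$ is $\alpha\zeta x_k$. It satisfies $\h(x'_k)=0$. If $\alpha=\nu$, it can be chosen so that $\eta x'_k=0$.
\end{corollary}

\begin{proof}
The class $\alpha\zeta y\in\pi_*L_{K(2)}M$ lifts to some $y'\in\pi_*L_{T(2)}M$. For $\alpha=\eta$ this is immediate from Theorem~\ref{thm:zeta}. For $\alpha=\nu$, choose $i$ with $2^iy=0$, extend $y$ over a suspension of $S/2^i$, and compose with the lift in Theorem~\ref{thm:zeta}. In this case $\eta y'=0$.

Since $L_{T(2)}M=v^{-1}M$, for large $k_0$ the class $v^{k_0}y'$ is the image of a class $y''\in\pi_*M$, with $\eta y''=0$ if $\alpha=\nu$. Put $x'_k=p(v^{k-k_0}y'')$. Its image in the homotopy of $L_2F\simeq F\wedge L_{K(2)}S$ is $\alpha\zeta x_k$. It thus maps to zero in $\pi_*T$, and so to zero in $\pi_*\tmf$ by (K3).
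\end{proof}

To show that such families are nonzero we need three more known facts.

\begin{itemize}
\item[(K6)] The group $\bS/\bS^1$ acts trivially on $H^3(\bS^1;\F_2)$. This is part of the calculation $H^*(\bS;\F_2)\cong H^*(\bS^1;\F_2)\otimes\Lambda(\zeta)$ of \cite{BGH22}; compare \cite[\S6.3]{Rav86}.

\item[(K7)] By the presentation of $H^*(G_{24};E_*/2)$ in \cite[\S2]{BBGHPS}, its quotient by $v_1$ is
\[
\frac{\F_4[\Delta^{\pm1},\eta,\nu,\mathsf x,\mathsf y,\mathsf k]}
{(\eta\nu,\ \nu\mathsf x,\ \eta\mathsf y,\ \mathsf{xy},\ \mathsf y^2-\nu^2\Delta,\ \eta^2\mathsf x-\nu^3,\ \mathsf x^3-\nu^2\mathsf y,\ \eta^4)} .
\]
The classes $\epsilon,\kappa\in H^2(G_{24};E_*)$ reduce to $\eta\mathsf x$ and $\mathsf x^2$.

\item[(K8)] The Pontryagin dual of $\pi_n(F\wedge T)$ is $\pi_{170-n}T$, compatibly with the action of $\pi_*S$. This is Gross--Hopkins self-duality for the $192$-periodic spectrum $T$; see \cite{MR99}, \cite[Ch.~10]{BR21} and \cite{Pha22}. Moreover, $\pi_{23}T=\pi_{119}T=0$, the groups $\pi_{51}T$ and $\pi_{147}T$ are killed by $8$, and multiplication by $\nu$ maps them onto $\pi_{54}T$ and $\pi_{150}T$ \cite{BR21}.
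\end{itemize}

\begin{lemma}\label{lem:detect}
With the notation of Corollary~\ref{cor:zeta}, the class $\alpha\zeta x_k\in\pi_*L_2F$ is nonzero for all $k\ge0$ in each of the following cases:
\begin{enumerate}
\item $\alpha=\eta$, and $\h(x_0)$ is detected by some $\epsilon\Delta^j$ or $\kappa\Delta^j$;
\item $\alpha=\nu$, and $\h(x_0)$ is detected by some $\nu^2\Delta^j$;
\item $\alpha=\nu$, the degree of $x_0$ is $20$ or $116$, and $2\h(x_0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the image of $\alpha x_k$ in $\pi_*(F\wedge E^{h\G^1})$. Smashing \eqref{eq:DH} with $F$ shows that $\alpha\zeta x_k=0$ if and only if $z=(\gamma-1)z'$ for some $z'$. We rule this out.

In cases (1) and (2), the degree of $z$ is $t-3$ with $6\mid t$. The spectrum $F$ is a filtered colimit of desuspended generalized Moore spectra with even $E$-homology. Odd-degree homotopy classes of these have filtration at least $1$. Taking representatives on the $1$-line gives the first map in the $\gamma$-equivariant composite
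\[
\rho\colon\pi_{t-3}(F\wedge E^{h\G^1})\to H^1(\bS^1;N_t)\xrightarrow{\delta}H^3(\bS^1;E_t)\to H^3(\bS^1;E_t/\m).
\]
Here $\delta$ is the colimit of the composites of the connecting homomorphisms for $v_1^j$ and $2^i$. Since $6\mid t$, the group $\bS$ acts trivially on $E_t/\m$. By (K6), $\gamma$ acts trivially on the target of $\rho$. It therefore suffices to show that $\rho(z)\neq0$.

Let $\xi\in N$ be the Hurewicz image of $x_k$. By the geometric boundary theorem, $\delta\xi$ represents $x_k$ on the $2$-line. By (K2), the restriction of $\rho(z)$ to $G_{24}$ is then the reduction modulo $\m$ of a power of $\Delta$ times $\eta\epsilon$, $\eta\kappa$ or $\nu^3$.

The ring in (K7) injects into $H^*(G_{24};E_*/\m)$. It also maps to $\F_4[s_1,s_2]/(s_1s_2,s_1^3-s_2^3)$ by
\[
\eta,\mathsf x\mapsto s_1,\qquad \nu,\mathsf y\mapsto s_2,\qquad \Delta\mapsto1,\qquad \mathsf k\mapsto0 .
\]
Each of the three products maps to $s_1^3\neq0$. Hence $\rho(z)\ne0$.

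In case (3), suppose that $z=(\gamma-1)z'$. Since $\gamma$ fixes $z$, we get
\[
2z=(\gamma+1)z=(\gamma^2-1)z' .
\]
The central element $5\in\G$ has the same determinant as $\gamma^2$, so the two act in the same way on $E^{h\G^1}$. Write $\psi$ for the action of $5$ on $T$. Then $2\nu x_k$ lies in the image of $\psi-1$ on $\pi_n(F\wedge T)$, where $n\equiv23$ or $119\bmod192$.

By (K8), multiplication by $\nu$ is injective on $\pi_{n-3}(F\wedge T)$. Since $2x_k$ is nonzero even in $\pi_*T$, we have $2\nu x_k\ne0$ in $\pi_n(F\wedge T)$.

On the other hand, $\psi$ acts trivially on $\pi_n(F\wedge T)$. By (K8) this group is killed by $8$, and it is a quotient of $\pi_{n+1}L_1T$ because $\pi_nT=0$. The homotopy of $L_{K(1)}T$ is a completed sum of copies of $\pi_*KO$, and $8\mid n+1$. The fracture square therefore shows that $\pi_{n+1}L_1T$ is torsion-free. So it embeds in $\pi_{n+1}T\otimes\Q\subset E_{n+1}\otimes\Q$, where $\psi$ acts by $5^{(n+1)/2}\equiv1\bmod8$. This is a contradiction.
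\end{proof}

\section{Summary table}

Table~\ref{table} lists the families. In the upper part, the second column gives the first member of the family. In the lower part, it gives the $K(2)$-local multiplier and the class detecting the element $\h(x_0)\in B_*$ to which that multiplier is applied. Degrees belonging to Theorem~\ref{MT} are in bold.

\begin{table}[ht]
\caption{The twenty-nine congruence classes.}\label{table}
\begin{tabular}{lll}
\toprule
$m$ & Source & Reference\\
\midrule
$16,\ 17,\ \mathbf{18}$ & $\eta_4,\ \eta\eta_4,\ \eta^2\eta_4$ & Lemma~\ref{lem:eta4}\\
$33,\ 34$ & $\eta\eta_5,\ \eta^2\eta_5$ & Lemma~\ref{lem:eta5}\\
$38$ & twice an element of order $4$ & Lemma~\ref{lem:3842}(1)\\
$39,\ 40,\ 41$ & $\sigma\eta_5,\ \eta\sigma\eta_5,\ \mu\eta_5$ & Lemma~\ref{lem:eta5}\\
$\mathbf{42}$ & $\eta\mu\eta_5$ & Lemma~\ref{lem:3842}(2)\\
$\mathbf{174},\ \mathbf{178},\ \mathbf{182},\ \mathbf{184},\ \mathbf{186}$ & $p(v\iota\alpha)$ with $\eta\alpha=0$ & Lemma~\ref{lem:beta}\\
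$176,\ 177,\ 183,\ 185$ & $p(v\iota\alpha)$ & Lemma~\ref{lem:beta}\\
\midrule
$14,\ 110$ & $\eta\zeta\cdot\kappa\Delta^j$, $j=0,4$ & Lemma~\ref{lem:detect}(1)\\
$32,\ 128$ & $\eta\zeta\cdot\epsilon\Delta^j$, $j=1,5$ & Lemma~\ref{lem:detect}(1)\\
$\mathbf{8},\ \mathbf{56},\ \mathbf{104},\ \mathbf{152}$ & $\nu\zeta\cdot\nu^2\Delta^j$, $j=0,2,4,6$ & Lemma~\ref{lem:detect}(2)\\
$\mathbf{22},\ \mathbf{118}$ & $\nu\zeta\cdot\kappabar,\ \ \nu\zeta\cdot2\kappabar\Delta^4$ & Lemma~\ref{lem:detect}(3)\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorems \ref{MT}(1) and \ref{MTb}(1)]
Each element in the upper part of the table is $p(y)$ for some $y\in\pi_*M$. The class $y$ is either given by the cited lemma or is obtained from such a class by multiplying by $\eta$ or $\eta^2$. Each element is centrally detected, by Lemma~\ref{lem:products}, \ref{lem:3842}(1) or \ref{lem:beta}. By Theorem~\ref{thm:families}, every $p(v^ky)$ is nonzero in $\pi_*L_2F$, and hence in $\pi_*S$.

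For $m=16$, $m=38$ and $m\ge174$, the $\tmf$-Hurewicz image is zero because $B_{m+192k}=0$. The families for $m=17,18$ are multiples of the one for $m=16$. In the remaining cases $p(y)$ is a multiple of $\eta_5$ and $\h(\eta_5)=0$, so (K2) gives $\h(pv^ky)=0$.

For the bold degrees we have $\eta y=0$, by Lemmas~\ref{lem:eta4}, \ref{lem:3842}(2) and \ref{lem:beta}. Thus $\eta\cdot p(v^ky)=0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MT}(2) and \ref{MTb}(2)]
Each class named in the lower part of the table detects an element of $B_*$, and the last two elements have orders $8$ and $4$ \cite{Bau08,BR21}. By (K2), each of these elements is $\h(py)$ for some $y\in\pi_*M(8,v_1^8)$.

Corollary~\ref{cor:zeta} gives a $v_2^{32}$-periodic family in the indicated degrees, defined for all large $k$, with trivial $\tmf$-Hurewicz image. It is simple $\eta$-torsion when the multiplier is $\nu\zeta$. Its members are nonzero by Lemma~\ref{lem:detect}.
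\end{proof}

\end{document}
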